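\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\tmu{\tilde{\mu}}
\def\tg{\tilde{\gamma}}
\def\tu{\tilde{u}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remarks}[lemma]{Remarks}

\title{On the determination of the growth rate in a Fisher-KPP equation: a proof by a single comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the equation $\partial_t u-D\,\partial_{xx}u=u\,(\mu(x)-\gamma u)$ in a bounded interval, with a known initial condition. Roques and Cristofol proved that a piecewise analytic coefficient $\mu$ is determined by the values of $u$ and $\partial_x u$ at one point $x_0$ for small times. We give an elementary proof of their theorem, which uses neither the strong maximum principle nor Hopf's lemma. The measurement of $\partial_x u$ is treated as a Neumann condition, and one comparison with a difference of two exponentials concludes. The proof needs no condition on the initial density at $x_0$, and it uses $u(t,x_0)$ only along a sequence of times tending to $0$. The same comparison gives their result on the simultaneous determination of $\mu$ and $\gamma$.
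\end{abstract}

\section{Introduction and ecological background}

Since the works of Fisher \cite{Fis37}, Kolmogorov, Petrovsky and Piskunov \cite{kpp} and Skellam \cite{Ske51}, reaction-diffusion equations have been a standard description of populations which disperse at random and compete for resources. In a heterogeneous habitat \cite{ShiKaw86}, a basic model for the population density $u(t,x)$ is
\begin{equation}\label{eq:model}
\partial_t u-D\,\partial_{xx}u=u\,(\mu(x)-\gamma u),\quad t>0,\ x\in(a,b).
\end{equation}
Here $D>0$ measures dispersal, $\gamma>0$ measures competition, and $\mu(x)$ is the local growth rate. The fate of the population depends on the spatial arrangement of $\mu$ \cite{CanCos03}, which is hard to observe directly. One therefore tries to recover $\mu$ from observations of $u$.

The method of Carleman estimates \cite{BukKli81,ImaYam98} was applied to this problem in \cite{CriRoq08}. It requires, among other data, the density in the whole habitat at some positive time. Roques and Cristofol \cite{RoqCri10} removed this requirement for piecewise analytic coefficients in one dimension. They showed that it is enough to know (i) the initial density, and (ii) $u$ and $\partial_x u$ at one point $x_0$ during a short time. Cristofol, Garnier, Hamel and Roques \cite{CGHR12} extended this result to several coefficients, for positive initial densities. Their argument, read with one coefficient, is the shortest earlier proof that we know. The method was later adapted to diffusion processes \cite{CriRoq17}. For linear equations, Imanuvilov and Yamamoto \cite{ImaYam24} obtained related results without analyticity, by means of transformation operators and unique continuation.

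The proofs in \cite{RoqCri10,CGHR12} consider the difference $U$ of two solutions with the same measurements, and use $U(t,x_0)=0$ as a Dirichlet condition. The contradiction must then come from the \emph{slope} of $U$ at $x_0$. It is reached in three stages: on one side of $x_0$, $U$ is nonnegative by the weak maximum principle, then positive by the strong maximum principle, and finally $\partial_xU(t,x_0)\neq0$ by Hopf's lemma.

Here, we exchange the roles of the two measurements. We use $\partial_xU(t,x_0)=0$ as a Neumann condition, and look for a contradiction in the \emph{value} of $U$ at $x_0$. The weak maximum principle and one explicit subsolution give this value a positive lower bound, and the other two stages disappear.

Section \ref{sec:res} contains the hypotheses and the statements, which are proved in Section \ref{sec:proofs}. In Section \ref{sec:disc}, we compare the argument with the earlier ones and indicate what it borrows from them. The weak maximum principle is proved in Appendix A, so that only the well-posedness of the direct problem is taken from the literature.

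\section{Hypotheses and main results}\label{sec:res}

We keep the setting of \cite{RoqCri10}. Given a bounded interval $(a,b)$ and constants $D,\gamma>0$, the direct problem is
\begin{equation}
\left\{\begin{array}{l}
\partial_t u-D\,\partial_{xx}u=u\,(\mu(x)-\gamma u),\quad t>0,\ x\in(a,b),\\[2pt]
\alpha_1u(t,a)-\beta_1\partial_xu(t,a)=0,\quad t>0,\\[2pt]
\alpha_2u(t,b)+\beta_2\partial_xu(t,b)=0,\quad t>0,\\[2pt]
u(0,x)=u_i(x),\quad x\in(a,b),
\end{array}\right.\tag{$\mathcal P_{\mu,\gamma}$}
\end{equation}
where $\alpha_j,\beta_j\ge0$ and $\alpha_j+\beta_j>0$ for $j=1,2$.

The coefficient $\mu$ lies in the set $M$ of H\"older continuous functions on $[a,b]$ which are piecewise analytic. This means that $[a,b]$ is a finite union of closed intervals on each of which the function is analytic.

The initial condition $u_i$ belongs to $C^{2,\eta}([a,b])$ for some $\eta\in(0,1)$. It satisfies the two boundary conditions, together with $u_i''(a)=0$ if $\beta_1=0$ and $u_i''(b)=0$ if $\beta_2=0$. Moreover,
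\begin{equation}\label{hyp:ui}
u_i\ge0\ \hbox{ in }[a,b]\quad\hbox{and}\quad u_i>0\ \hbox{ almost everywhere.}
\end{equation}

We write $z\in C^2_1(Q)$ if $z$, $\partial_tz$, $\partial_xz$ and $\partial_{xx}z$ are continuous on $Q$. As recalled in \cite{RoqCri10} (see \cite{Pao92}), problem $(\mathcal P_{\mu,\gamma})$ has a unique solution $u\in C^2_1([0,+\infty)\times[a,b])$. By continuity, the equation also holds at $t=0$ and at $x=a,b$.

Our first statement contains the main theorem of \cite{RoqCri10} (Theorem 2.1 there).

\begin{theorem}\label{th:1}
Let $\mu,\tmu\in M$ and $\gamma>0$, and let $u$ and $\tu$ solve $(\mathcal P_{\mu,\gamma})$ and $(\mathcal P_{\tmu,\gamma})$. Assume that there are $x_0\in[a,b]$, $\varepsilon>0$ and a sequence of positive times $t_n\to0$ such that
\begin{align}
u(t_n,x_0)&=\tu(t_n,x_0)&&\hbox{for all }n,\label{hyp:val}\\
\partial_xu(t,x_0)&=\partial_x\tu(t,x_0)&&\hbox{for all }t\in(0,\varepsilon).\label{hyp:der}
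\end{align}
Then $\mu\equiv\tmu$ on $[a,b]$, and therefore $u\equiv\tu$ in $[0,+\infty)\times[a,b]$.
\end{theorem}

The second statement is Theorem 2.4 of \cite{RoqCri10}, in which $\gamma$ is also unknown.

\begin{theorem}\label{th:2}
Let $\mu,\tmu\in M$ and $\gamma,\tg>0$, and let $u$ and $\tu$ solve $(\mathcal P_{\mu,\gamma})$ and $(\mathcal P_{\tmu,\tg})$. Let $x_0\in[a,b]$, with $\beta_1>0$ if $x_0=a$ and $\beta_2>0$ if $x_0=b$. Assume that $u_i(x_0)=0$ and that, for some $\varepsilon>0$,
\begin{equation}\label{hyp:three}
(u,\partial_xu,\partial_{xx}u)(t,x_0)=(\tu,\partial_x\tu,\partial_{xx}\tu)(t,x_0)\quad\hbox{for all }t\in(0,\varepsilon).
\end{equation}
Then $\gamma=\tg$, $\mu\equiv\tmu$ and $u\equiv\tu$.
\end{theorem}

\begin{remarks}
\begin{itemize}
\item In \cite{RoqCri10}, equality (\ref{hyp:val}) is assumed for all $t\in(0,\varepsilon)$. It is also assumed that $u_i(x_0)\ne0$ or that the second derivatives agree at $x_0$, and Dirichlet endpoints are excluded. Theorem \ref{th:1} needs none of this. For initial densities which are positive in $(a,b)$, the last two restrictions were already removed in \cite{CGHR12}.
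\item The proof of Theorem \ref{th:1} is unchanged if $\gamma$ is a known positive H\"older continuous function of $x$. In both theorems, analyticity serves only to ensure that the zero set of $\mu-\tmu$ has finitely many connected components. The extensions mentioned in the remarks of \cite[Section 2]{RoqCri10} are thus covered.
\end{itemize}
\end{remarks}

\section{Proofs}\label{sec:proofs}

The solutions $u$ and $\tu$ are nonnegative (Corollary \ref{cor:pos}). Put $U:=u-\tu$ and $m:=\mu-\tmu$. Then $U(0,\cdot)\equiv0$, and subtracting the two equations gives
\begin{equation}\label{eq:U}
\partial_tU-D\,\partial_{xx}U-cU=u\,\big(m-(\gamma-\tg)u\big),\quad\hbox{with }c:=\tmu-\tg\,(u+\tu).
\end{equation}

\medskip

\noindent\underline{Proof of Theorem \ref{th:1}:} Here $\tg=\gamma$, so the right-hand side of (\ref{eq:U}) is $mu$. Suppose that $m\not\equiv0$. After the reflection $x\mapsto a+b-x$ if necessary, we have $x_0<b$ and $m\not\equiv0$ in $(x_0,b)$.

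\medskip

\noindent\textit{Step 1: We choose a rectangle in which $U$ is a supersolution.}

\medskip

Since $m$ is piecewise analytic, the set $\{x\in(x_0,b):m(x)\ne0\}$ is a finite union of disjoint open intervals. By (\ref{hyp:ui}), the leftmost one contains a point $x_1$ with $u_i(x_1)>0$. Exchanging $(\mu,u)$ and $(\tmu,\tu)$ if necessary, we have $m(x_1)>0$ and $m\ge0$ on $[x_0,x_1]$.

At $t=0$, equation (\ref{eq:U}) gives $\partial_tU(0,x_1)=m(x_1)u_i(x_1)>0$. Take $T=t_n<\varepsilon$ with $n$ large enough. Then, by (\ref{hyp:der}) and (\ref{eq:U}), the function $z=U$ satisfies, for some $\kappa>0$,
\begin{equation}\label{eq:z}
\left\{\begin{array}{ll}
\partial_tz-D\,\partial_{xx}z-cz\ge0&\hbox{in }Q:=[0,T]\times[x_0,x_1],\\[2pt]
\partial_xz(t,x_0)=0,\quad z(t,x_1)\ge\kappa t&\hbox{for }t\in(0,T),\\[2pt]
z(0,x)\ge0&\hbox{for }x\in[x_0,x_1].
\end{array}\right.
\end{equation}

\medskip

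\noindent\textit{Step 2: We compare with an explicit subsolution.}

\begin{lemma}\label{lem}
Let $c\in C(Q)$ and $\kappa>0$. If $z\in C^2_1(Q)$ satisfies (\ref{eq:z}), then $z(T,x_0)>0$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem}:} Let $K:=\max_Q|c|$. For $\lambda>0$, set
$$w(t,x):=e^{(D\lambda^2-K)t-\lambda(x_1-x)}-e^{Kt}.$$
Then $w(0,\cdot)\le0$ on $[x_0,x_1]$, $\partial_xw>0$, and
$$\partial_tw-D\,\partial_{xx}w-cw=-(K+c)\,e^{(D\lambda^2-K)t-\lambda(x_1-x)}-(K-c)\,e^{Kt}\le0\quad\hbox{in }Q.$$
Fix $\lambda$ so large that $D\lambda^2T-\lambda(x_1-x_0)>2KT$, that is, $w(T,x_0)>0$. Since $w$ is smooth and $w(0,x_1)=0$, there is $\delta>0$ such that $\delta w(t,x_1)\le\kappa t$ on $[0,T]$.

The function $v=z-\delta w$ is thus a supersolution, it is nonnegative at $t=0$ and at $x=x_1$, and $\partial_xv(t,x_0)<0$ for $t\in(0,T)$. By the weak maximum principle (Theorem \ref{th:wmp}), $v\ge0$ in $Q$. Hence $z(T,x_0)\ge\delta w(T,x_0)>0$. $\Box$

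\medskip

The lemma gives $U(t_n,x_0)>0$, which contradicts (\ref{hyp:val}). Therefore $m\equiv0$, and $u\equiv\tu$ by uniqueness for the direct problem. $\Box$

\bigskip

\noindent\underline{Proof of Theorem \ref{th:2}:} In view of Theorem \ref{th:1}, we only have to show that $\gamma=\tg$. Suppose the contrary. By (\ref{hyp:three}), the left-hand side of (\ref{eq:U}) vanishes at $x_0$ for $t\in(0,\varepsilon)$. On this interval, the continuous function $u(\cdot,x_0)$ can thus take only the values $0$ and $m(x_0)/(\gamma-\tg)$. It is therefore constant, equal to $u_i(x_0)=0$. It follows that $\partial_xu(t,x_0)=0$ for $t\in(0,\varepsilon)$: at an interior point because $u\ge0$, and at an endpoint by the boundary condition.

Up to a reflection, $x_0<b$. Choose $x_1\in(x_0,b)$ with $u_i(x_1)>0$. For small $T\in(0,\varepsilon)$, the function $z=u$ satisfies (\ref{eq:z}) with $c=\mu-\gamma u$ and $\kappa=1$. Lemma \ref{lem} gives $u(T,x_0)>0$, a contradiction. $\Box$

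\section{Discussion}\label{sec:disc}

Both uniqueness theorems of \cite{RoqCri10} follow from the inequality $z\ge\delta w$. The first term of $w$ is a damped exponential solution of the heat equation. The zero of $w$ starts from $x_1$ and travels to the left at speed $D\lambda-2K/\lambda$. As $\lambda$ is arbitrary, it passes $x_0$ before any prescribed time, and the condition $\partial_xz(t,x_0)=0$ keeps the comparison valid afterwards.

Unlike the proofs in \cite{RoqCri10,CGHR12}, the argument contains no study of the sign of $U$ in the rectangle and does not use the strict positivity of $u$. The preliminary proof that $m(x_0)=0$ and the discussion of four cases in \cite{RoqCri10} are not needed either. Above all, the earlier proofs rest on the strong parabolic maximum principle \cite{Nir53} and on the parabolic Hopf lemma \cite{Fri58}. The usual proofs of these two results involve several barriers on curved auxiliary domains, and a propagation argument \cite[Ch.~3]{ProWei67}. One comparison in a fixed rectangle replaces all of this.

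Several ingredients are borrowed. The choice of $x_1$, the remark that $\partial_tU(0,x_1)>0$, and the evaluation of (\ref{eq:U}) at $x_0$ in the proof of Theorem \ref{th:2} are due to Roques and Cristofol \cite{RoqCri10}. Starting directly from the first interval where $m\neq 0$ follows \cite{CGHR12}. Exponential barriers are a classical device of Hopf \cite{Hop52} and Nirenberg \cite{Nir53}, and Lemma \ref{lem}, as a statement, could be deduced from the classical principles. Our contribution is to exchange the two measurements and to choose $w$ so that these principles become unnecessary.

The exchange also reduces the amount of data. At a reflecting endpoint ($x_0=a$ and $\alpha_1=0$), condition (\ref{hyp:der}) holds automatically, so that the sequence of densities $u(t_n,a)$ alone determines $\mu$ in $M$. At an interior point, (\ref{hyp:der}) cannot be omitted in general, as the symmetric example of \cite[Proposition 2.3]{RoqCri10} shows. Like the original proof, ours is one-dimensional and needs $\mu-\tmu$ to have a first sign on each side of $x_0$ where it is not identically zero.

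\appendix
\setcounter{section}{1}
\setcounter{lemma}{0}
\section*{Appendix A: weak maximum principle}

The following result is standard. We prove it by Stampacchia's truncation method (see \cite[Ch.~10]{Bre11}).

\begin{theorem}\label{th:wmp}
Let $Q=[0,T]\times[p,q]$, $c\in C(Q)$ and $v\in C^2_1(Q)$. Assume that $\partial_tv-D\,\partial_{xx}v-cv\ge0$ in $Q$ and that $v(0,\cdot)\ge0$. Assume also that, for every $t\in(0,T)$,
$$\big[\,v(t,p)\ge0\ \hbox{ or }\ \partial_xv(t,p)\le0\,\big]\quad\hbox{and}\quad\big[\,v(t,q)\ge0\ \hbox{ or }\ \partial_xv(t,q)\ge0\,\big].$$
Then $v\ge0$ in $Q$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{th:wmp}:} Let $h:=\max(-v,0)$ and $E(t):=\frac13\int_p^qh^3\,dx$. The functions $h^2$ and $h^3$ are of class $C^1$. Multiplying the inequality by $h^2$ and integrating by parts, we find, for $t\in(0,T)$,
$$E'=-\int_p^qh^2\,\partial_tv\,dx\le-D\big[h^2\,\partial_xv\big]_p^q-2D\int_p^qh\,(\partial_xv)^2dx+\int_p^qc\,h^3dx\le3\max_Q|c|\;E,$$
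since the boundary assumptions give $[h^2\,\partial_xv]_p^q\ge0$. As $E(0)=0$, Gronwall's lemma yields $E\equiv0$. $\Box$

\begin{corollary}\label{cor:pos}
The solution $u$ of $(\mathcal P_{\mu,\gamma})$ is nonnegative.
\end{corollary}

\noindent\textbf{Proof of Corollary \ref{cor:pos}:} If $u(t,a)<0$, then $\beta_1>0$ and $\partial_xu(t,a)=\alpha_1u(t,a)/\beta_1\le0$. Likewise, $u(t,b)<0$ implies $\partial_xu(t,b)\ge0$. Theorem \ref{th:wmp} thus applies to $v=u$ on $[0,T]\times[a,b]$, with $c=\mu-\gamma u$, for every $T>0$. $\Box$

\end{document}
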